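\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\n}{\mathbf{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\dH}{\,d\mathscr{H}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newenvironment{proofof}[1]{\par\bigskip\noindent{\bf Proof of #1.}\ }{\hfill$\square$\par}
\allowdisplaybreaks

\begin{document}
\title{A Short Proof of the Limit Theorem for\\ Surface Integrals on Density Level Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Qiao found the rate of convergence and the normal limit of three kernel estimators of a surface integral, with known integrand, on a density level set. We give a short and self-contained proof of this theorem. In normal coordinates around the true level set, a Pythagorean inequality shows that the $\epsilon$-tube around the estimated level set has thickness $2\epsilon$, up to a relative error that is quadratic in the estimation error. This linearizes the tube estimator. The plug-in estimator follows by letting $\epsilon\to0$, and the third estimator by averaging over levels. The surface element of the estimated level set is never computed.
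\end{abstract}

\section{Introduction}

Let $f$ be a probability density on $\R^d$, $d\ge2$, and let $\M=\{x:f(x)=c\}$ be its level set at a fixed height $c>0$. For a known function $g$, consider
\[
\lambda(f,g)=\int_\M g(x)\dH(x),
\]
where $\mathscr H$ is $(d-1)$-dimensional Hausdorff measure. Integrals of this kind are the constants in limit theorems for level set estimators (Cadre, 2006), and the case $g\equiv1$ is needed for the confidence regions of Qiao and Polonik (2019). From independent observations $X_1,\dots,X_n$ with density $f$, a kernel $K$ and a bandwidth $h$, form
\[
\wh f(x)=\frac1{nh^d}\sum_{i=1}^nK\Big(\frac{x-X_i}{h}\Big),\qquad \wh\M=\{x:\wh f(x)=c\}.
\]
Qiao (2018, 2021) studied the estimators
\begin{align}
\lambda(\wh f,g)&=\int_{\wh\M}g(x)\dH(x),\label{plain}\\
\lambda^*_\epsilon(\wh f,g)&=\frac1{2\epsilon}\int_{\{|\wh f-c|\le\epsilon\}}g(x)\|\nabla\wh f(x)\|\,dx,\label{star}\\
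\lambda^\dagger_\epsilon(\wh f,g)&=\frac1{2\epsilon}\int_{\wh\M\oplus\epsilon}g(x)\,dx,\label{dagger}
\end{align}
where $A\oplus\epsilon$ is the set of points within distance $\epsilon$ of $A$. The main theorem about them (Theorem 2.1 of Qiao, 2018) gives a common rate of convergence, a normal limit and a studentized normal limit. We prove all three parts, for all three estimators. Numbering and comparisons refer to the arXiv version, Qiao (2018).

The original proof starts with (\ref{plain}). It bounds the reach of $\wh\M$ from below and uses the normal compatibility theorem of Chazal et al.\ (2007) to obtain a diffeomorphism from $\M$ to $\wh\M$. It then expands this map, its derivative and its Gram determinant in an atlas, and handles the quadratic term by a separate moment calculation. The argument is run a second time for (\ref{star}), a tube expansion around $\wh\M$ treats (\ref{dagger}), and studentization uses an extension of these steps to random integrands.

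We start with (\ref{dagger}) instead. It is a volume integral, so it can be evaluated along the normal lines of the \emph{true} level set. Each such line meets $\wh\M\oplus\epsilon$ in a set containing an interval of length $2\epsilon$. Tilting $\wh\M$ enlarges this set only to second order, which we prove by one application of the Cauchy--Schwarz inequality. The resulting expansion is uniform in $\epsilon$, so it passes at once to (\ref{plain}), and then to (\ref{star}). Its remainder is the integral of a squared error over the fixed surface $\M$, which pointwise bias and variance bounds control. No bound on the reach or curvature of $\wh\M$ enters, and no map between the two surfaces is differentiated. Beyond calculus, the proof uses only the coarea formula, Bernstein's inequality, Lindeberg's theorem and polynomial approximation.

Several ingredients come from earlier work. The form of the linear term, its central limit theorem (reproved as Lemma~\ref{clt}) and the coarea representation of (\ref{star}) are in Qiao (2018). Normal coordinates around $\M$ were used by Mason and Polonik (2009), and the description of $\wh\M$ as a normal graph over $\M$ appears in Chen et al.\ (2017) and Qiao (2018). Lemma~\ref{normal} is classical: its volume element is that of Weyl (1939), see also Gray (2004), and its inequality is a variant of estimates of Federer (1959). Recovering area from tube volumes is Minkowski's idea, used in set estimation by Cuevas et al.\ (2007). Area expansions with a remainder quadratic in height and slope are familiar from the calculus of variations (e.g., Fuglede, 1989). More recently, Chen and Gao (2025) computed the pathwise derivative of $\lambda(f,g)$ by the calculus of moving surfaces and proved a minimax lower bound for its estimation. Our contribution is the tube comparison (\ref{sandwich}) and the deduction of the whole theorem from it.

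Notation and assumptions follow. Section~\ref{known} states the theorem and the results that lead to it, Section~\ref{discussion} comments on its scope, and Section~\ref{proofs} contains the proofs.

\subsection{Notation and geometry}

The closed ball with center $x$ and radius $r$ is $\mathcal B(x,r)$. Where $\nabla f\ne0$, put
\[
\n=\frac{\nabla f}{\|\nabla f\|},\qquad
S=\frac{(\mathbf I_d-\n\n^T)\,\nabla^2f\,(\mathbf I_d-\n\n^T)}{\|\nabla f\|},\qquad
H=\frac{\mathrm{tr}\,S}{d-1}.
\]
For $x\in\M$, the tangent space is $T_x=\n(x)^\perp$. The derivative of $\n$ in a direction $v\in T_x$ is $S(x)v$, so $S$ is the shape operator and $H$ is the mean curvature. The normal line through $x$ is $\zeta_x(s)=x+s\n(x)$. We also set
\[
w_g=\frac{\n^T\nabla g+(d-1)Hg}{\|\nabla f\|},\qquad
R_K(x)=\int_\R\Big(\int_{T_x}K(v+t\n(x))\dH(v)\Big)^2dt .
\]
For spherically symmetric $K$, the function $R_K$ is a constant $R(K)$. Replacing $f$ by $\wh f$ throughout the definition of $w_g$ gives $\wh w_g$.

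The symbol $\wt\lambda_\epsilon$ stands for any of $\lambda$, $\lambda^*_\epsilon$ and $\lambda^\dagger_\epsilon$, with $\epsilon=0$ corresponding to $\lambda$. We use these functionals also with other functions in place of $\wh f$. The letter $C$ denotes constants that depend only on $f$, $g$, $K$ and the fixed numbers in the assumptions, and may change from line to line.

\subsection{Assumptions and comments}

The assumptions are those of Qiao (2018).

\begin{itemize}
\item[(K)] $K$ is $C^2$, has bounded support and is of order $\nu\ge2$. In particular $\int K=1$, and the moments of $K$ of degrees $1,\dots,\nu-1$ vanish.
\item[(F1)] For some $\delta_0,\epsilon_0>0$, the density $f$ is $C^\nu$ and satisfies $\|\nabla f\|>\epsilon_0$ on the band $\I=\{x:|f(x)-c|\le2\delta_0\}$.
\item[(H)] $h\to0$ and $nh^{d+4}/\log n\to\infty$.
\end{itemize}

We spell out two conventions that are implicit in the original.

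1. The band $\I$ is compact, $\M$ is nonempty, and smoothness of $f$ on $\I$ means smoothness on an open set containing $\I$. Thus $\M$ is a compact $C^2$ hypersurface in the interior of $\I$.

2. The integrand $g$ is given only on $\I$, and (F1) does not constrain $f$ away from $\I$. Accordingly, $\wh\M$ and the domains in (\ref{plain})--(\ref{dagger}) are taken inside $\I$. This changes nothing whenever the unrestricted domain lies in $\I$, that is, whenever the unrestricted estimator is defined.

\section{Estimation with a known integrand}\label{known}

\begin{theorem}[Qiao]\label{main}
Assume (K), (F1) and (H). Let $g:\I\to\R$ have bounded continuous derivatives up to order two, and let $\epsilon_n\to0$. The following hold for each of the three estimators.

\noindent(i) We have
\[
\wt\lambda_{\epsilon_n}(\wh f,g)-\lambda(f,g)=O_p\Big(\frac1{nh^{d+2}}+h^\nu+\frac1{\sqrt{nh}}+\epsilon_n^2\Big).
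\]
(ii) If also $nh^{2d+3}\to\infty$, $nh^{1+2\nu}\to\gamma\in[0,\infty)$ and $\epsilon_n^2\sqrt{nh}\to0$, then
\[
\sqrt{nh}\,\big[\wt\lambda_{\epsilon_n}(\wh f,g)-\lambda(f,g)\big]\to_D\mathscr N(\sqrt\gamma\,\mu,\sigma^2),
\]
where $\sigma^2=c\,\lambda(f,w_g^2R_K)$ and
\[
\mu=-\frac{(-1)^{\nu}}{\nu!}\int_\M w_g(x)\int_{\R^d}K(y)\,(y^T\nabla)^\nu f(x)\,dy\dH(x).
\]
(iii) Suppose that the conditions of (ii) hold with $\gamma=0$, that $\sigma^2\neq0$, and that $K$ is spherically symmetric and $C^3$. Let $0\le\tau_n\to0$ and $\wh\sigma^2_{\tau_n}=cR(K)\wt\lambda_{\tau_n}(\wh f,\wh w_g^2)$, formed with any of the three functionals. Then
\[
\sqrt{nh}\;\wh\sigma_{\tau_n}^{-1}\big[\wt\lambda_{\epsilon_n}(\wh f,g)-\lambda(f,g)\big]\to_D\mathscr N(0,1).
\]
\end{theorem}

\begin{remark}{\em
a) Part (iii) is slightly stronger than the original, which asks for $K\in C^4$ and $\tau_n=O(h)$.

b) The factor $(-1)^\nu$ in $\mu$ comes from expanding $f(x-hy)$. It is omitted in Qiao (2018), which matters only for kernels of odd order.}
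\end{remark}

\subsection{An expansion through tubes}

This subsection is deterministic. The first result says that normal coordinates around $\M$ are nearly orthogonal. It matters that the coefficient of $(s-t)^2$ in (\ref{pyth}) is exactly one.

\begin{lemma}\label{normal}
Under (F1) there is $r>0$ such that $\M\oplus r\subset\I$ and
\begin{equation}\label{pyth}
\|\zeta_x(s)-\zeta_y(t)\|^2\ge(s-t)^2+\tfrac12\|x-y\|^2\qquad(x,y\in\M,\ |s|,|t|\le r).
\end{equation}
Moreover $J_x(s):=\det(\mathbf I_d+sS(x))\ge\frac12$ for $x\in\M$ and $|s|\le r$, and for $0<\epsilon\le r$ and bounded measurable $\phi$,
\begin{equation}\label{tube}
\int_{\M\oplus\epsilon}\phi(z)\,dz=\int_\M\int_{-\epsilon}^{\epsilon}\phi(\zeta_x(s))J_x(s)\,ds\dH(x).
\end{equation}
\end{lemma}

The next result linearizes the three functionals at once.

\begin{theorem}\label{expansion}
Assume (F1) and let $g$ be as in Theorem~\ref{main}. There are $\eta,C>0$ with the following property. Let $b\ge0$, and let $u$ be a $C^2$ function on a neighborhood of $\I$ such that
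\begin{equation}\label{small}
|u(z)|+\|\nabla u(z)\|\le\eta,\qquad\|\nabla u(z)-\nabla u(z')\|\le\|z-z'\|+b\qquad(z,z'\in\I).
\end{equation}
Then for $0\le\epsilon\le\eta$,
\begin{equation}\label{linear}
\big|\wt\lambda_\epsilon(f+u,g)-\lambda(f,g)+\lambda(f,w_gu)\big|\le C\big[\epsilon^2+b^2+\lambda(f,u^2+\|\nabla u\|^2)\big].
\end{equation}
\end{theorem}

\subsection{The kernel estimator near the level set}

To use Theorem~\ref{expansion} we check its hypotheses for $u=\wh f-f$ and study the linear term.

\begin{lemma}\label{kernel}
Assume (K), (F1) and (H), and let $u=\wh f-f$.

\noindent(i) $\E\lambda(f,w_gu)=-\mu h^\nu+o(h^\nu)$, and
\[
\sup_{x\in\M}\E\big[u(x)^2+\|\nabla u(x)\|^2\big]=O\Big(\frac1{nh^{d+2}}\Big)+o(h^\nu).
\]
(ii) For each $\eta>0$, condition (\ref{small}) holds with $b=1/n$ with probability tending to one.

\noindent(iii) If $K$ is $C^3$, then $\sup_\I\|\nabla^2u\|=o_p(1)$.
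\end{lemma}

\begin{lemma}\label{clt}
Assume (K), (F1) and (H). For continuous $w:\M\to\R$,
\[
\sqrt{nh}\;\lambda\big(f,w(\wh f-\E\wh f)\big)\to_D\mathscr N\big(0,\,c\lambda(f,w^2R_K)\big).
\]
\end{lemma}

\section{Discussion}\label{discussion}

Each term of the rate in Theorem~\ref{main} can be read from (\ref{linear}). The linear term has bias of order $h^\nu$ and standard deviation of order $(nh)^{-1/2}$, and $(nh^{d+2})^{-1}$ is the order of the variance of $\nabla\wh f$. Theorem~\ref{expansion} applies equally to any other estimator of $f$ whose error satisfies (\ref{small}). The slack $b$ lets us verify that condition on a finite grid, although (K) supplies no quantitative modulus of continuity for $\nabla^2K$.

The arXiv version also states a result for integrands estimated from derivatives of $\wh f$ (Theorem 3.1 of Qiao, 2018), whereas the journal version (Qiao, 2021) is devoted to known integrands. We do not reprove that result. In fact its normal limit needs a stronger condition on $\epsilon_n$ than the one stated, as the following example shows. The example is not used elsewhere.

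Take the standard normal density on $\R^2$, a level $c<1/(2\pi)$, a smooth kernel of order $4$, and
\[
h=n^{-2/13},\qquad \epsilon_n=h\log n,\qquad g=1/\|\nabla f\|,\qquad \wh g=1/\|\nabla\wh f\|.
\]
The hypotheses of that theorem hold, and it asserts a nondegenerate normal limit for $\sqrt{nh^3}\,[\lambda^*_{\epsilon_n}(\wh f,\wh g)-\lambda(f,g)]$. Let $V(t)$ and $\wh V(t)$ be the areas enclosed by the $t$-level curves of $f$ and $\wh f$ in $\I$. Then $V$ is smooth, $\lambda(f,g)=-V'(c)$, and $2\epsilon_n\lambda^*_{\epsilon_n}(\wh f,\wh g)=\wh V(c-\epsilon_n)-\wh V(c+\epsilon_n)$ with probability tending to one. The estimate (\ref{height}) below, with $\epsilon=0$, and the moment bounds in the proofs of Lemmas~\ref{kernel} and~\ref{clt} are uniform over the circles $\{f=t\}$ with $t$ near $c$. For $t=c\pm\epsilon_n$ they give, in polar coordinates,
\[
\wh V(t)-V(t)=\int_{\{f=t\}}\frac{\wh f-f}{\|\nabla f\|}\dH+O_p\Big(\frac1{nh^3}\Big)=O_p\big((nh)^{-1/2}\big).
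\]
The estimation error is therefore $O_p(\epsilon_n^{-1}(nh)^{-1/2}+\epsilon_n^2)=o_p((nh^3)^{-1/2})$, and the limit is degenerate.

\section{Proofs}\label{proofs}

\begin{proofof}{Lemma~\ref{normal}}
For $x,y\in\M$ we have
\begin{equation}\label{chord}
|(x-y)^T\n(x)|\le C\|x-y\|^2,\qquad\|\n(x)-\n(y)\|\le C\|x-y\|.
\end{equation}
For nearby points, the first bound is Taylor's formula applied to $f(y)-f(x)=0$, and the second holds because $\n$ is $C^1$. For points at distance bounded below, both are trivial. Since the normals are unit vectors,
\[
\|\zeta_x(s)-\zeta_y(t)\|^2=(s-t)^2+\|x-y\|^2+2(x-y)^T\big(s\n(x)-t\n(y)\big)+st\|\n(x)-\n(y)\|^2 .
\]
By (\ref{chord}), the last two terms together have absolute value at most $C(r+r^2)\|x-y\|^2$. For small $r$ this proves (\ref{pyth}), and also $\M\oplus r\subset\I$ and $J_x(s)\ge\frac12$.

The $C^1$ map $(x,s)\mapsto\zeta_x(s)$ from $\M\times[-\epsilon,\epsilon]$ to $\M\oplus\epsilon$ is injective by (\ref{pyth}). It is onto, because every point lies on the normal line through a nearest point of $\M$. Its differential sends $v\in T_x$ to $v+sS(x)v\in T_x$ and $\partial_s$ to $\n(x)$, so its Jacobian is $J_x(s)$. Now (\ref{tube}) is the change of variables formula.
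\end{proofof}

\begin{proofof}{Theorem~\ref{expansion}}
Put $F=f+u$ and $\M_F=\{z\in\I:F(z)=c\}$. All constants below are independent of $u$, $b$, $\epsilon$ and $x$.

\medskip\noindent{\em Step 1: the height of $\M_F$.}
Decrease the number $r$ of Lemma~\ref{normal} so that $\frac{d}{ds}f(\zeta_x(s))\ge\epsilon_0$ for $x\in\M$ and $|s|\le r$. By compactness, $|f-c|$ is bounded away from zero on $\I\setminus(\M\oplus r)$. Hence, for small $\eta$, we have $\M_F\subset\M\oplus r$ and
\begin{equation}\label{monotone}
\tfrac{d}{ds}F(\zeta_x(s))\ge\epsilon_0/2\qquad(x\in\M,\ |s|\le r).
\end{equation}
We also require $2\eta/\epsilon_0+2\eta\le r$. As $F(\zeta_x(0))=c+u(x)$, the equation $F(\zeta_x(s))=c$ has exactly one root $s=\psi(x)$ in $[-r,r]$, and $|\psi(x)|\le2|u(x)|/\epsilon_0$. Thus
\[
\M_F=\{\zeta_x(\psi(x)):x\in\M\},\qquad\M_F\oplus\epsilon\subset\M\oplus r.
\]

Fix $x\in\M$ and write
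\[
p=\psi(x),\qquad a=\epsilon+b+|u(x)|+\|\nabla u(x)\|,\qquad B=\mathcal B(x,|p|+2\epsilon)\subset\I.
\]
Then $|p|\le C|u(x)|\le Ca$, and (\ref{small}) gives $\|\nabla u\|\le Ca$ on $B$. Expanding $f$ and $u$ around $x$ in the equation $F(\zeta_x(p))=c$ yields
\begin{equation}\label{height}
p\,\|\nabla f(x)\|=-u(x)+O(|u(x)|\,a).
\end{equation}

\noindent{\em Step 2: the thickness of the tube.}
Let $\epsilon>0$ and $A_x=\{s\in[-r,r]:\zeta_x(s)\in\M_F\oplus\epsilon\}$. We claim that
\begin{equation}\label{sandwich}
\{s:|s-p|\le\epsilon\}\ \subset\ A_x\ \subset\ \{s:|s-p|\le\epsilon(1+Ca^2)\}.
\end{equation}
The first inclusion holds because $\zeta_x(p)\in\M_F$. For the second, take $s\in A_x$ and choose $y\in\M$ with $\|\zeta_x(s)-\zeta_y(\psi(y))\|\le\epsilon$. By (\ref{pyth}),
\begin{equation}\label{ellipse}
(s-\psi(y))^2+\tfrac12\|x-y\|^2\le\epsilon^2 .
\end{equation}
For $|t|\le|p|$, the points $\zeta_x(t)$ and $\zeta_y(t)$ therefore lie in $B$, and by (\ref{chord}) they are at most $C\|x-y\|$ apart. Since $f(x)=f(y)$,
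\[
|f(\zeta_y(p))-f(\zeta_x(p))|=\Big|\int_0^p\big[\n(y)^T\nabla f(\zeta_y(t))-\n(x)^T\nabla f(\zeta_x(t))\big]dt\Big|\le Ca\|x-y\|.
\]
Also $|u(\zeta_y(p))-u(\zeta_x(p))|\le Ca\|x-y\|$, by the gradient bound on $B$. Adding these gives $|F(\zeta_y(p))-c|\le Ca\|x-y\|$, so $|\psi(y)-p|\le Ca\|x-y\|$ by (\ref{monotone}). The Cauchy--Schwarz inequality and (\ref{ellipse}) now give
\[
|s-p|\le|s-\psi(y)|+Ca\|x-y\|\le\epsilon\sqrt{1+2C^2a^2}\le\epsilon(1+C^2a^2),
\]
which proves (\ref{sandwich}).

\medskip\noindent{\em Step 3: the functional $\lambda^\dagger_\epsilon$.}
Since $J_x(s)=1+s(d-1)H(x)+O(s^2)$, we have, for $|s|\le r$,
\[
g(\zeta_x(s))J_x(s)=g(x)+s\,\|\nabla f(x)\|\,w_g(x)+O(s^2).
\]
This function is bounded, and by (\ref{sandwich}) the set $A_x$ differs from $[p-\epsilon,p+\epsilon]$ by a set of length $O(\epsilon a^2)$. Using (\ref{height}) in the last step,
\[
\frac1{2\epsilon}\int_{A_x}g(\zeta_x(s))J_x(s)\,ds=g(x)+p\,\|\nabla f(x)\|\,w_g(x)+O(a^2)=g(x)-w_g(x)u(x)+O(a^2).
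\]
By (\ref{tube}), applied on $\M\oplus r$, the left side integrates over $\M$ to $\lambda^\dagger_\epsilon(F,g)$. This proves (\ref{linear}) for $\lambda^\dagger_\epsilon$.

\medskip\noindent{\em Step 4: the functionals $\lambda$ and $\lambda^*_\epsilon$.}
The function $F$ is $C^2$ with nonzero gradient on $\I$, and $\M_F$ is compact and lies in the interior of $\I$. So the proof of Lemma~\ref{normal} applies to $\M_F$, with a radius depending on $F$, and (\ref{tube}) shows that $\lambda^\dagger_\epsilon(F,g)\to\lambda(F,g)$ as $\epsilon\downarrow0$. Letting $\epsilon\downarrow0$ in Step 3, with $F$ fixed, proves (\ref{linear}) for $\lambda$.

The coarea formula (Evans and Gariepy, 1992, Section 3.4) states that $\int\phi\|\nabla F\|\,dz=\int_\R\int_{\{F=t\}}\phi\dH\,dt$ for bounded measurable $\phi$ vanishing off $\I$. It gives
\[
\lambda^*_\epsilon(F,g)=\frac1{2\epsilon}\int_{-\epsilon}^\epsilon\lambda(f+u-t,g)\,dt .
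\]
After halving $\eta$, we may apply the result for $\lambda$ to each $u-t$ with $|t|\le\epsilon$. The extra linear term $t\lambda(f,w_g)$ averages to zero, and $(u-t)^2\le2u^2+2\epsilon^2$. This proves (\ref{linear}) for $\lambda^*_\epsilon$.
\end{proofof}

\begin{proofof}{Lemma~\ref{kernel}}
Write $u=Z+\beta$, where $Z=\wh f-\E\wh f$ and $\beta(x)=\int K(y)[f(x-hy)-f(x)]\,dy$.

(i) Differentiate under the integral and apply Taylor's formula and (K). Uniformly on $\I\oplus\rho$, for some fixed $\rho>0$,
\begin{equation}\label{bias}
\beta(x)=\frac{(-h)^\nu}{\nu!}\int K(y)(y^T\nabla)^\nu f(x)\,dy+o(h^\nu),\qquad\nabla\beta=o(h^{\nu-1}),\qquad\nabla^2\beta=o(1).
\end{equation}
At a point of $\I$, a derivative of $\wh f$ of order $k\le2$ is an average of $n$ i.i.d.\ terms. Each term is bounded by $Ch^{-d-k}$ and is nonzero with probability at most $Ch^d$. The variance of the average is therefore at most $C/(nh^{d+2k})$. As $2\nu-2\ge\nu$, part (i) follows.

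(ii) Let $\bar Y$ be the average of i.i.d.\ variables $Y_1,\dots,Y_n$ with $|Y_i|\le Ch^{-d-2}$ and $\mathbb P(Y_i\ne0)\le Ch^d$. For fixed $\theta\in(0,1)$, Bernstein's inequality (Boucheron et al., 2013, Chapter 2) gives
\begin{equation}\label{bernstein}
\mathbb P(|\bar Y-\E\bar Y|>\theta)\le2\exp\Big(-\frac{n\theta^2}{2\mathrm{Var}\,Y_1+\frac43\theta\|Y_1\|_\infty}\Big)\le2\exp(-\theta^2nh^{d+4}/C).
\end{equation}
By (H), this tends to zero faster than any power of $n$.

Let $D$ be the identity or a first partial derivative. Each term of the average $D\wh f$ has Lipschitz constant at most $Ch^{-d-2}$. Hence (\ref{bernstein}) applies to the quotient $[DZ(z)-DZ(z')]/\|z-z'\|$ for distinct $z,z'\in\I$. Take an $n^{-2}$-net in $\I$ with $O(n^{2d})$ points. By a union bound, with probability tending to one all such quotients between net points have absolute value at most $\theta$.

Moving a point to the net changes $DZ$ by at most $Ch^{-d-2}n^{-2}=o(1/n)$. By (\ref{bias}), $D\beta$ has Lipschitz constant $o(1)$ on $\I$: use the mean value theorem for points within distance $\rho$, and the uniform bound on $D\beta$ otherwise. So, with probability tending to one,
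\[
|Du(z)-Du(z')|\le2\theta\|z-z'\|+o(1/n)\qquad\text{for all }z,z'\in\I\text{ and all }D,
\]
where the last term is deterministic. For small $\theta$ this gives the second inequality in (\ref{small}). For the first, fix $z'\in\M$. Then $Du(z')=o_p(1)$ by (i), the set $\I$ is bounded, and $\theta$ is arbitrary.

(iii) The bound (\ref{bernstein}) applies directly to each entry of $\nabla^2Z$ at each net point. If $K$ is $C^3$, moving to the net changes these entries by at most $Ch^{-d-3}n^{-2}=o(1)$. A union bound and (\ref{bias}) finish the proof.
\end{proofof}

\begin{proofof}{Lemma~\ref{clt}}
Let $K$ be supported in $\mathcal B(0,L)$. The variable in the lemma equals
\[
\frac1{\sqrt{nh}}\sum_{i=1}^n\big[\xi_h(X_i)-\E\xi_h(X_i)\big],\qquad
\xi_h(z)=h^{1-d}\int_\M w(y)K\Big(\frac{y-z}h\Big)\dH(y).
\]
The normal segments of half-length $h$ centered on $\M\cap\mathcal B(z,Lh)$ lie in $\mathcal B(z,(L+1)h)$. By Lemma~\ref{normal}, this implies $h\,\mathscr H(\M\cap\mathcal B(z,Lh))\le Ch^d$, and so $|\xi_h|\le C$. Moreover $\xi_h$ vanishes off $\M\oplus Lh$. Hence (\ref{tube}) gives $\E\xi_h(X_1)=O(h)$ and
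\begin{equation}\label{second}
h^{-1}\E\xi_h(X_1)^2=\int_\M\int_{-L}^L\xi_h(\zeta_x(ht))^2f(\zeta_x(ht))J_x(ht)\,dt\dH(x).
\end{equation}

Fix $x$ and $t$. Near $x$, the surface $\M$ is the graph over $T_x$ of a $C^2$ function $q$ with $q(0)=0$ and $\nabla q(0)=0$. In the integral defining $\xi_h(\zeta_x(ht))$, substitute $y=x+hv+q(hv)\n(x)$ with $v\in T_x$. Only $\|v\|\le2L$ contributes, and there $q(hv)/h\to0$ and $d\mathscr H(y)=h^{d-1}(1+o(1))\dH(v)$ uniformly. Thus
\[
\xi_h(\zeta_x(ht))\to w(x)\int_{T_x}K(v-t\n(x))\dH(v).
\]
By bounded convergence, (\ref{second}) tends to $c\lambda(f,w^2R_K)$, and so does the variance of the normalized sum. Its summands are bounded by $C/\sqrt{nh}\to0$, so Lindeberg's theorem applies. If the limiting variance is zero, Chebyshev's inequality gives the claim.
\end{proofof}

\begin{proofof}{Theorem~\ref{main}}
By Lemma~\ref{kernel}(ii), with probability tending to one Theorem~\ref{expansion} applies with $u=\wh f-f$, $b=1/n$ and $\epsilon=\epsilon_n$. Bounding its remainder by Lemma~\ref{kernel}(i) and Markov's inequality, we get
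\[
\wt\lambda_{\epsilon_n}(\wh f,g)-\lambda(f,g)=-\lambda\big(f,w_g(\wh f-\E\wh f)\big)+\mu h^\nu+o_p(h^\nu)+O_p\Big(\frac1{nh^{d+2}}+\epsilon_n^2\Big).
\]
Lemma~\ref{clt} now gives (i). It also gives (ii), because $\sqrt{nh}\,h^\nu\to\sqrt\gamma$ and $\sqrt{nh}/(nh^{d+2})=(nh^{2d+3})^{-1/2}\to0$.

For (iii), write $\Lambda_n(\phi)=\wt\lambda_{\tau_n}(\wh f,\phi)$, which is the integral of $\phi$ against a positive measure on $\I$. For every polynomial $\phi$,
\[
|\Lambda_n(\wh w_g^2)-\lambda(f,w_g^2)|\le\Lambda_n(1)\sup_\I|\wh w_g^2-\phi|+|\Lambda_n(\phi)-\lambda(f,\phi)|+\lambda(f,1)\sup_\I|\phi-w_g^2|.
\]
By part (i), the middle term is $o_p(1)$ and $\Lambda_n(1)=\lambda(f,1)+o_p(1)$. By Lemma~\ref{kernel}(ii) and (iii), together with $\|\nabla f\|>\epsilon_0$, we have $\sup_\I|\wh w_g-w_g|=o_p(1)$. The right side is therefore at most $2\lambda(f,1)\sup_\I|\phi-w_g^2|+o_p(1)$. Since $w_g^2$ is continuous on the compact set $\I$, the Weierstrass approximation theorem makes this supremum as small as we wish. Hence $\wh\sigma^2_{\tau_n}\to\sigma^2$ in probability, and (iii) follows from (ii) and Slutsky's lemma.
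\end{proofof}

\section*{References}
\begin{description}
\itemsep0em
\item Boucheron, S., Lugosi, G. and Massart, P. (2013). {\em Concentration Inequalities: A Nonasymptotic Theory of Independence}. Oxford University Press, Oxford.
\item Cadre, B. (2006). Kernel estimation of density level sets. {\em J. Multivariate Anal.} {\bf 97} 999--1023.
\item Chazal, F., Lieutier, A. and Rossignac, J. (2007). Normal-map between normal-compatible manifolds. {\em Internat. J. Comput. Geom. Appl.} {\bf 17} 403--421.
\item Chen, X. and Gao, W.Y. (2025). Thin sets are not equally thin: minimax learning of submanifold integrals. {\em arXiv:2507.12673}, revised 2026.
\item Chen, Y.-C., Genovese, C.R. and Wasserman, L. (2017). Density level sets: asymptotics, inference, and visualization. {\em J. Amer. Statist. Assoc.} {\bf 112} 1684--1696.
\item Cuevas, A., Fraiman, R. and Rodr\'{\i}guez-Casal, A. (2007). A nonparametric approach to the estimation of lengths and surface areas. {\em Ann. Statist.} {\bf 35} 1031--1051.
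\item Evans, L.C. and Gariepy, R.F. (1992). {\em Measure Theory and Fine Properties of Functions}. CRC Press, Boca Raton.
\item Federer, H. (1959). Curvature measures. {\em Trans. Amer. Math. Soc.} {\bf 93} 418--491.
\item Fuglede, B. (1989). Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$. {\em Trans. Amer. Math. Soc.} {\bf 314} 619--638.
\item Gray, A. (2004). {\em Tubes}, 2nd ed. Birkh\"auser, Basel.
\item Mason, D.M. and Polonik, W. (2009). Asymptotic normality of plug-in level set estimates. {\em Ann. Appl. Probab.} {\bf 19} 1108--1142.
\item Qiao, W. (2018). Nonparametric estimation of surface integrals on level sets. {\em arXiv:1804.03601}.
\item Qiao, W. (2021). Nonparametric estimation of surface integrals on level sets. {\em Bernoulli} {\bf 27} 155--191.
\item Qiao, W. and Polonik, W. (2019). Nonparametric confidence regions for level sets: statistical properties and geometry. {\em Electron. J. Stat.} {\bf 13} 985--1030.
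\item Weyl, H. (1939). On the volume of tubes. {\em Amer. J. Math.} {\bf 61} 461--472.
\end{description}
\end{document}
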